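\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bd}{\partial_\infty}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{cons}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thmx}{Theorem}
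\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[Galois groupoids of geodesic flows]{Galois groupoids of geodesic flows:\\ \footnotesize\mdseries Differential transcendence of distance functions in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact real algebraic Riemannian manifold with negative curvature, which has dimension at most three or is strictly $1/4$-pinched. We prove that the Galois groupoid of its geodesic flow consists of all the transformations preserving the Liouville form. One step of the proof shows that no closed locally symmetric space of non-compact type is real algebraic.

We deduce that the distance functions to finitely many points of $M$ satisfy no algebraic partial differential equation besides the consequences of the eikonal equation $|\nabla u|^2=1$. On a surface, this holds for arbitrary real analytic solutions whose gradients are distinct up to sign, and the eikonal equation defines a strongly minimal set.
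\end{abstract}

\maketitle

1. In \cite{J2}, Jaoui introduced the geodesic $D$-variety of a pseudo-Riemannian algebraic variety, in order to express in differential algebra the non-integrability of geodesic flows in negative curvature. We work in his setting. By a \emph{negatively curved algebraic manifold}, we mean a triple $(X,g,M)$, where $X$ is a smooth, absolutely irreducible, quasi-projective variety over $\R$ of dimension $n\geq 2$, $g$ is a non-degenerate algebraic symmetric $2$-form on $X$, and $M$ is a compact connected component of $X(\R)$ on which $g$ is a Riemannian metric with negative sectional curvature. Every closed negatively curved manifold is a $\mathcal C^\infty$-limit of such manifolds \cite{J2}.

Using the criterion of \cite{J1}, Jaoui proved that the generic type of the unitary geodesic equation is orthogonal to the constants. He later proved that it is disintegrated when $n=2$, by studying invariant foliations \cite{J3}. These results concern the values of the flow. The classical methods of integration also involve its derivatives with respect to the initial conditions: they look for symmetries, integrating factors and invariant geometric structures, or for solutions of the Hamilton--Jacobi equation. The purpose of this article is to determine \emph{all} the algebraic relations between these derivatives. \\

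2. The Hamilton--Jacobi equation of the geodesic flow is the \emph{eikonal equation}
\begin{equation}\label{eik}
g(\nabla u,\nabla u)=1 .
\end{equation}
Its basic solutions are the distance functions $d(x,\cdot)$. On the Euclidean space and on the round sphere, they have algebraic gradients. Jacobi integrated the geodesics of the ellipsoid by finding a family of solutions with algebraic gradients. Our main theorem describes the opposite extreme. It holds under the following assumption.

\medskip
\noindent\textbf{Condition $(\ast)$.} At least one of the following properties holds:
\begin{itemize}
\item[(a)] $n\leq 3$;
\item[(b)] $M$ is strictly $1/4$-pinched: its curvature lies in $[-b^2,-a^2]$ with $0<a\leq b<2a$;
\item[(c)] no proper algebraic subset of the unit tangent bundle $SM$ which is invariant under the geodesic flow projects onto $M$.
\end{itemize}

\begin{thmx}\label{A}
Let $(X,g,M)$ be a negatively curved algebraic manifold satisfying $(\ast)$. Let $u_1,\dots,u_r$ be real analytic solutions of \eqref{eik} on a connected open subset of $M$, with $\nabla u_i\not\equiv\pm\nabla u_j$ for $i\neq j$. If $n\geq3$, assume that the Hessian of each $u_i$ is semi-definite at some point.

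Then every algebraic partial differential equation satisfied by $(u_1,\dots,u_r)$ is a consequence of the $r$ eikonal equations. Equivalently, for every $k$, the derivatives of order at most $k$ of $u_1,\dots,u_r$ generate a field of transcendence degree $r\binom{n-1+k}{k}$ over $\C(X)$.
\end{thmx}

The theorem applies to the distance functions to any $r$ distinct points, on any connected open set where they are analytic, since these functions are convex there. No genericity is required of the points. Likewise, the function of two variables $d(x,y)$ satisfies only the consequences of its two eikonal equations (Corollary \ref{twopoint}).

For surfaces, we also show that \eqref{eik}, as an equation on $\nabla u$, defines a \emph{strongly minimal} set in a differentially closed field with two commuting derivations (Corollary \ref{sm}). On the flat plane, the corresponding equation is the inviscid Burgers equation, whose generic type has Lascar rank $1$ but Morley rank $\omega$ by a theorem of Kowalski \cite{Kow}. His article also discusses earlier strongly minimal sets of infinite transcendence degree. \\

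3. Theorem \ref{A} follows from a computation in non-linear differential Galois theory. Let $S$ be the algebraic sphere bundle of $(X,g)$, let $\alpha$ be its Liouville form and let $(\phi_t)$ be the geodesic flow. The \emph{Galois groupoid} of Malgrange \cite{Mal} is the Zariski closure of the jets of the maps $\phi_t$. It records all the algebraic geometric structures, of any order, that the flow preserves.

\begin{thmx}\label{B}
Let $(X,g,M)$ be a negatively curved algebraic manifold satisfying $(\ast)$. The Galois groupoid of its geodesic flow is the groupoid of all transformations preserving $\alpha$.

More precisely, if $p\in SM$ has a Zariski-dense orbit and $k\geq1$, the curve $t\mapsto(t,j^k_p\phi_t)$ is Zariski-dense in the product of $\A^1$ with the variety of $k$-jets at $p$ of local maps from $S$ to $S$ preserving $\alpha$.
\end{thmx}

In particular, the Jacobi equation along a Zariski-dense geodesic has Galois group $\mathrm{Sp}_{2n-2}(\C)$, and the higher variational equations of \cite{MRS} have the largest possible Galois groups.

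The conclusion of Theorem \ref{B} would fail for a hyperbolic metric, whose stable and unstable distributions are given by algebraic formulas. The theorem has no such exception for the following reason.

\begin{thmx}\label{C}
Let $(X,g)$ be a smooth quasi-projective pseudo-Riemannian variety over $\R$. No compact connected component of $X(\R)$ is a Riemannian locally symmetric space of non-compact type.
\end{thmx}

For example, a closed hyperbolic surface is never isometric to a non-singular algebraic subset of a Euclidean space. The perturbation of the metric in the approximation theorems of \cite{J2} is therefore unavoidable. \\

4. The strategy for Theorem \ref{B} is the one that Casale \cite{Cas} used for the first Painlev\'e equation: a small groupoid yields an invariant geometric structure from a short list, and each structure has to be excluded. Here we exclude them through the topology of the sphere at infinity, in the spirit of \cite{BG} and \cite{Fou}, and through the rigidity theorems for smooth Anosov splittings \cite{Ghy,BFL,BCG}.

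The main difficulty is that an algebraic structure may be singular along an invariant subset of $SM$. This cannot happen if the Galois group of the Jacobi equation is reductive, and we derive reductivity from the reversibility of the flow. This is the only step which uses $(\ast)$. We have not been able to remove this condition when $n\geq4$. We know no manifold for which (c) fails; see \cite{Zeg,FFL} for results on invariant submanifolds and invariant analytic sets. \\

5. The first section defines the Galois groups of the geodesic $D$-variety. The second one studies invariant distributions and proves reductivity. Theorem \ref{C} is proved in the third section, Theorem \ref{B} in the fourth, and Theorem \ref{A} and its corollaries in the last one.

\tableofcontents

\section{Galois groups of the geodesic $D$-variety}

Except in Section 3, $(X,g,M)$ is a negatively curved algebraic manifold and $m=n-1$. Varieties are identified with their complex points. The sphere bundle
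$$\pi:S=\{(x,w)\in T_X\mid g_x(w,w)=1\}\longrightarrow X$$
is smooth and irreducible of dimension $2m+1$, and $SM$ is Zariski-dense in it. We write $\alpha=g(w,d\pi(\cdot))$, $\omega=d\alpha$ and $\V=\ker\alpha$. The geodesic vector field $v$ satisfies $\alpha(v)=1$ and $i_v\omega=0$. The \emph{flip} $\iota(x,w)=(x,-w)$ changes the signs of $\alpha$ and $v$. A closed subvariety is \emph{invariant} if the vector field under consideration is tangent to it.

The flow $(\phi_t)$ on $SM$ is an Anosov flow, ergodic for the Liouville measure. Almost every point therefore has dense forward and backward orbits. We fix such a point $p_0$.

\subsection{Principal bundles}

\begin{cons}\label{galois}
Let $P\to S$ be a principal bundle under a linear algebraic group $\Sigma$, endowed with a $\Sigma$-invariant algebraic lift of $v$. The flow $(\phi_t)$ lifts to the part of $P$ lying above $SM$. Choose $r_0\in P$ above $p_0$ and let $Z$ be the Zariski closure of its orbit. It is irreducible and invariant, and its rational first integrals are constant. The \emph{Galois group} of $P$ is $G=\{\sigma\in\Sigma\mid Z\sigma=Z\}$.
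\end{cons}

\begin{lem}\label{torsor}
Every closed invariant subvariety of $P$ which dominates $S$ contains a translate $Z\sigma$. The quotient $Z/G$ is the graph of a rational section of $P/G\to S$. The domain of this section is invariant and contains $p_0$, and $Z$ is a principal $G$-bundle above it.
\end{lem}

\begin{proof}
A dominating invariant subvariety contains a point above the orbit of $p_0$, hence a point $r_0\sigma$, hence $Z\sigma$. Similarly, $r_0\sigma\in Z$ implies $Z\sigma\subset Z$, so that $\sigma\in G$. Above the orbit of $p_0$, which is Zariski-dense, the fibres of $Z$ are thus single $G$-orbits. Hence $Z/G\to S$ is birational. The indeterminacy locus of its inverse is a proper invariant subvariety, so it does not contain $p_0$.
\end{proof}

\begin{lem}\label{divisor}
No invariant hypersurface of $S$ meets $SM$. Consequently, if $G$ is reductive, $Z$ is a principal $G$-bundle above a Zariski neighbourhood of $SM$.
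\end{lem}

\begin{proof}
Let $D$ be an invariant hypersurface and $f$ the canonical section of $\mathcal O(D)$. Choose a smooth Hermitian norm on this line bundle. Local equations of $D$ divide their derivatives along $v$, so $v(\log\|f\|)$ extends to a smooth function on $SM$. Thus $\log\|f\|$ is a measurable solution of a cohomological equation with smooth right-hand side. By Liv\v sic's regularity theorem \cite{Liv}, it agrees almost everywhere with a continuous function. It is therefore bounded on $SM\setminus D$, and $D\cap SM=\emptyset$.

If $G$ is reductive, the morphism $P/G\to S$ is affine. The indeterminacy locus of a rational section then has pure codimension one, and the first assertion applies.
\end{proof}

\subsection{Jets of contact charts}

Let $(V,\omega_0)$ be the standard complex symplectic space of dimension $2m$, and let $\alpha_0=dt+\frac12\omega_0(z,dz)$ on $\C\times V$. The formal vector fields preserving $\alpha_0$ are identified, through $Y\mapsto\alpha_0(Y)$, with the Poisson algebra $\fp$ of formal power series on $V$. We denote its maximal ideal by $\fm$.

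A \emph{chart} is a germ of biholomorphism $r:(\C\times V,0)\to S$ with $r^*\alpha=\alpha_0$. For $k\geq1$, the $k$-jets of charts form a principal bundle $P_k\to S$, on which the flow acts by $r\mapsto\phi_t\circ r$. Its structure group $\Sigma_k$ is the group of $k$-jets of symplectomorphisms of $(V,0)$. It is an extension of $\Sigma_1=\mathrm{Sp}(V)$ by a unipotent group, and its Lie algebra $\fm^2/\fm^{k+2}$ is perfect.

We fix a real chart $r_0$ at $p_0$. Construction \ref{galois} gives subvarieties $Z_k\subset P_k$ and groups $G_k\subset\Sigma_k$, all defined over $\R$. Since $Z_{k+1}\to Z_k$ is dominant, $G_{k+1}\to G_k$ is onto. The group $G_1$ is the Galois group of the Jacobi equation, and we set
$$\fh=\mathrm{Lie}(G_1)\subset\fsp(V)=S^2V^*.$$
The $G_1$-stable subspaces of $V$ correspond to the invariant rational subbundles of $\V$. Indeed, such a subbundle is constant when it is read in the frames of $Z_1$.

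Every $h\in\fp$ acts on charts by infinitesimal precomposition. This defines a derivation $h_P$, which sends functions on $P_k$ to functions on $P_{k+1}$ and commutes with the flow. The map $h\mapsto h_P$ respects brackets, and $1_P$ is the lift of $v$. At every point of $P_{k+1}$, it identifies $\fp/\fm^{k+2}$ with the tangent space of $P_k$.

\begin{lem}\label{lie}
Let $\fg$ be the set of $h\in\fp$ such that $h_P(r_0)$ is tangent to every $Z_k$. Then $\fg$ is a Lie subalgebra defined over $\R$. It contains $1$, it satisfies $\fg+\fm^2=\fp$, and $\fg\cap\fm^2$ maps onto $\mathrm{Lie}(G_k)$ for every $k$.
\end{lem}

\begin{proof}
If $h\in\fg$ and $f$ vanishes on $Z_k$, then $h_Pf$ vanishes along the orbit of $r_0$, hence on $Z_{k+1}$. So $\fg$ is stable under brackets. By Lemma \ref{torsor}, the maps $Z_{k+1}\to Z_k\to S$ are submersions at $r_0$. Hence $\fg$ maps onto each $T_{r_0}Z_k$, which gives the remaining assertions.
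\end{proof}

\section{Invariant distributions of geodesic flows}

\subsection{The Anosov splitting}

We recall some standard facts (see \cite{Pat,Ota}). Above $SM$, we have $\V=E^s\oplus E^u$, and $\iota$ exchanges the two summands. Every continuous invariant section of $\V$ over a finite cover of $SM$ vanishes. The initial values of Jacobi fields identify $\V_{(x,w)}$ with $w^\perp\times w^\perp$, the first projection being $d\pi$. The bundles $E^s$ and $E^u$ are then the graphs of symmetric operators $U^s<0<U^u$. In particular,
\begin{equation}\label{twist}
\omega(e,e')=q(d\pi(e),d\pi(e'))\qquad(e\in E^u,\ e'\in E^s),
\end{equation}
where $q=g((U^u-U^s)\cdot,\cdot)$ is positive definite. On a fibre $S_xM\simeq\mathbb S^m$, the bundle $E^u$ is isomorphic to $T\mathbb S^m$. If $m$ is even, this bundle has a non-zero Euler class, so it has no proper non-zero subbundle.

Let $\tilde M$ be the universal cover and $\bd\simeq\mathbb S^m$ its boundary. The space $\G$ of oriented geodesics of $\tilde M$ is a symplectic manifold homotopy equivalent to $\mathbb S^m$, and its tangent bundle is induced by $\V$. The backward and forward endpoints identify it topologically with the complement of the diagonal in $\bd\times\bd$. The stable leaves $(\bd\setminus\{b\})\times\{b\}$ and the unstable leaves $\{a\}\times(\bd\setminus\{a\})$ are smooth submanifolds, and each of them is a copy of a horosphere.

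\begin{Thm}\label{rigid}
Let $M'$ be a closed negatively curved manifold.
\begin{itemize}
\item[(i)] \textup{(\cite{Ghy,BFL,BCG})} If $E^s$ is of class $\mathcal C^\infty$, then $M'$ is locally symmetric.
\item[(ii)] \textup{(\cite{Yue}, see also \cite{Sad})} If $\dim M'\geq3$ and the flow preserves a continuous conformal structure on $E^u$, then $M'$ has constant curvature.
\item[(iii)] \textup{(\cite{HP})} If $M'$ is a surface or is strictly $1/4$-pinched, then $E^s$ and $E^u$ are of class $\mathcal C^1$.
\end{itemize}
\end{Thm}

\begin{lem}\label{split}
Let $F\subset\V$ be a continuous invariant subbundle over an invariant open subset of a finite connected cover of $SM$. Then $F=F^s\oplus F^u$, where $F^s=F\cap E^s$ and $F^u=F\cap E^u$ have constant ranks.
\end{lem}

\begin{proof}
As $t\to+\infty$, the image under $d\phi_t$ of a complement of $F^s$ in $F$ approaches $E^u$. So $F$ splits at every forward recurrent point. These points are dense and splitting is a closed condition. The two ranks are upper semi-continuous with constant sum, so they are locally constant. They are constant because there is a dense orbit.
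\end{proof}

\subsection{Invariant foliations}

This subsection does not use algebraicity, so it applies to the finite covers of $M$.

Let $F\subset\V$ be a smooth invariant subbundle over an invariant open set $\Omega\subset SM$. It induces a distribution on an open set $\tilde\Omega\subset\G$, and we call $F$ \emph{integrable} if this distribution is. In that case, $F^s$ is tangent to a smooth foliation of each stable leaf, and $F^u$ to a smooth foliation of each unstable leaf. We denote their leaves through $(a,b)$ by $A(a,b)\times\{b\}$ and $\{a\}\times B(a,b)$.

\begin{lem}\label{rect}
Let $L$ be the leaf of $F$ through $(a,b)$, and suppose that its closure lies in $\tilde\Omega$. Let $I$ be a path in $A(a,b)$ starting at $a$, and $J$ a path in $B(a,b)$ starting at $b$, with disjoint images. Then $I\times J$ is a continuous map from the square to the leaf $L$.
\end{lem}

\begin{proof}
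Inside a plaque of $F$, the leaves of $F^s$ and $F^u$ are tangent to complementary continuous distributions. The local $F^s$-leaf of a point therefore meets the local $F^u$-leaf of any nearby point of the plaque. In other words, if $(x,y)$ and $(x',y')$ are close points of a plaque, then $(x',y)$ lies in this plaque. The required closeness is uniform on the compact set $\overline L\cap(I\times J)$. Subdivide the square into small squares. If the left and lower sides of one of them are sent continuously to $L$, so is the whole small square, and we conclude by induction.
\end{proof}

\begin{lem}\label{null}
Suppose that $F$ is integrable and isotropic, and that it has a leaf $L$ with closure in $\tilde\Omega$ which contains a geodesic whose forward orbit is dense in $SM$. Then $F^s=0$ or $F^u=0$.
\end{lem}

\begin{proof}
Suppose not, and let $(a,b)$ be this geodesic. At arbitrarily large times, its orbit returns to a fixed compact subset of $\Omega$, where the plaques of $F^s$ have a definite size. Pulling these plaques back, we see that $A=A(a,b)$ is unbounded in the horosphere, that is, $b\in\overline A$.

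Let $J\subset B(a,b)$ be a non-trivial arc starting at $b$. Let $A_0$ be the set of points joined to $a$ by a path in $A$ avoiding $J$. Then $\overline{A_0}$ meets $J$: either $A_0=A$, or some path in $A$ reaches $J$ for a first time.

The form $\alpha$ is a connection with curvature $\omega$ on the $\R$-bundle $S\tilde M\to\G$. Stable and unstable paths lift to horospheres. So the holonomy around a rectangle with opposite corners $(a,b)$ and $(x,y)$ is, up to a factor $\pm2$, the cross-ratio
$$(a|b)+(x|y)-(a|y)-(x|b),$$
where $(\cdot|\cdot)$ is the Gromov product \cite{Ota}. For $x\in A_0$ and $y\in J$, the rectangle is filled inside $L$ by Lemma \ref{rect}, and the connection is flat along $L$. Hence the cross-ratio vanishes, and $(x|y)-(x|y')$ does not depend on $x\in A_0$ when $y,y'\in J$. But this difference tends to $+\infty$ when $x$ tends to $y\in\overline{A_0}\cap J$ and $y'\neq y$.
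\end{proof}

\begin{lem}\label{sphere}
Suppose that $\Omega=SM$, that $F$ is integrable and that $F^s$ has rank $d\geq1$. Then the closure of $A(a,b)$ is $A(a,b)\cup\{b\}$ and is homeomorphic to $\mathbb S^d$. The symmetric statement holds for $F^u$.
\end{lem}

\begin{proof}
Let $d_s$ and $d_F$ be the distances in the strong stable manifolds and in the leaves of $F^s$, for the metric pulled back from $M$. Both decrease to $0$ along the flow. Every compact subset of a leaf is eventually sent into a plaque. So the leaf is an increasing union of open cells, and it is homeomorphic to $\R^d$ \cite{Bro}.

By compactness, there is $\delta>0$ such that $d_F\leq3\delta$ implies $d_F\leq2d_s$. For two points of a leaf with $d_s\leq\delta$, the distance $d_F$ never lies in $(2\delta,3\delta]$ along their forward orbits. As it tends continuously to $0$, it is at most $2\delta$. The leaves are complete, so they are properly embedded in the horospheres. The lemma follows.
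\end{proof}

\begin{Prop}\label{forbidden}
Suppose that $M$ is not locally symmetric, and let $Y$ be a finite connected cover of $SM$. Then $Y$ carries none of the following smooth invariant objects:
\begin{itemize}
\item[(i)] a non-zero isotropic subbundle $F\subset\V$ with $F$ and $F^\perp$ integrable;
\item[(ii)] a proper non-zero symplectic subbundle $F\subset\V$ with $F$ and $F^\perp$ integrable;
\item[(iii)] an endomorphism $\mathsf J$ of $\V$ with $\mathsf J^2=-1$ such that $\omega(\mathsf J\cdot,\cdot)$ is a closed $2$-form on the local spaces of orbits;
\item[(iv)] a flat torsion-free connection preserving $\omega$ on the local spaces of orbits.
\end{itemize}
\end{Prop}

\begin{proof}
By Theorem \ref{rigid}, neither $E^s$ nor $E^u$ is smooth.

Suppose first that $m=1$. In case (i), $F$ equals $E^s$ or $E^u$ by Lemma \ref{split}. Case (ii) is void, and in case (iii) $\mathsf J$ would preserve the line $E^u$. In case (iv), as $E^s$ is $\mathcal C^1$, its covariant derivative is a continuous invariant section of $\V^*\otimes\mathrm{Hom}(E^s,\V/E^s)\simeq E^u\oplus(E^u)^{\otimes3}$. This bundle is expanded, so the section vanishes, and $E^s$ is parallel and smooth.

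We now suppose that $m\geq2$. Then $\pi_1(SM)=\pi_1(M)$, and we may assume that $Y=SM$.

(i) By Lemma \ref{null} and by symmetry, we may assume that $F\subset E^s$, and the inclusion is strict. Then $F^\perp$ contains $E^s$ and its unstable part has rank $d$ with $0<d<m$. For each $a$, this unstable part defines a foliation of $\bd\setminus\{a\}$. The plaques of $F^\perp$ are unions of local stable leaves, so the germ of this foliation at a point $y$ is locally constant in $a\in\bd\setminus\{y\}$. It is therefore independent of $a$, and we get a topological foliation of $\bd$. A leaf $\ell$ is a countable union of $d$-discs, so it misses two distinct points $a$ and $a'$. By Lemma \ref{sphere}, its closure is both $\ell\cup\{a\}$ and $\ell\cup\{a'\}$, which is absurd.

(ii) Since $E^u$ splits, $m$ is odd. Exchanging $F$ and $F^\perp$ if necessary, we may assume that the common rank $d$ of $F^s$ and $F^u$ is even. Let $\Lambda=\overline{A(a,b)}\simeq\mathbb S^d$, and let $J$ be an arc in $B(a,b)$ from $b$ to a point $y$. As $d\geq2$, the set $\Lambda\setminus J$ is dense in $\Lambda$, and it is connected by Alexander duality. It contains $a$, so it lies in $A(a,y)$ by Lemma \ref{rect}. The $d$-spheres $\Lambda\subset\overline{A(a,y)}$ are thus equal, and $y\in\Lambda$. It follows that the $d$-sphere $\overline{B(a,b)}$ is also equal to $\Lambda$. Applying this at every point of the leaf, we see that the $F^u$-leaf of any pair $(x,y)$ of distinct points of $\Lambda$ is $\{x\}\times(\Lambda\setminus\{x\})$.

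Let $f$ be an antipodal map of $\Lambda$, and define $\sigma:\Lambda\to\G$ by $\sigma(y)=(f(y),y)$. The leafwise exponential map identifies, fibre by fibre, a neighbourhood of the zero section of $\sigma^*F^u$ with a neighbourhood of the diagonal of $\Lambda\times\Lambda$. So $\sigma^*F^u$ has Euler number $\pm2$. But $\sigma$ is null-homotopic because $d<m$, a contradiction.

(iii) Being invariant and bounded, $\mathsf J$ preserves $E^s$ and $E^u$. Set $\omega'=\omega(\mathsf J\cdot,\cdot)=\omega(\cdot,\mathsf J\cdot)$. The tangent vectors to a fibre $S_xM$ are the vectors $e+Te$, where $e\in E^u$ and $Te\in E^s$ is defined by $d\pi(Te)=-d\pi(e)$. By \eqref{twist}, for $e\neq0$,
$$\omega'(e+Te,\mathsf Je+T\mathsf Je)=\omega(\mathsf Je,T\mathsf Je)+\omega(e,Te)<0 .$$
So $\omega'$ is a symplectic form on $\mathbb S^m$, and $m=2$. Then $\mathsf J$ is an invariant conformal structure on $E^u$, which contradicts Theorem \ref{rigid}(ii).

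(iv) As $\G$ is simply connected, there is a developing map $h:\G\to\R^{2m}$, equivariant under an affine representation of $\pi_1(M)$, with $h^*\omega_0=\omega$. The difference $h-h\circ\iota$ is equivariant under the linear part. Through $dh$, it defines a continuous invariant section of $\V$ over $SM$, which must vanish. Hence $h\circ\iota=h$, and this contradicts $\iota^*\omega=-\omega$.
\end{proof}

\subsection{Reductivity}

\begin{Thm}\label{reductive}
If $(\ast)$ holds, the group $G_1$ is reductive.
\end{Thm}

Suppose that it is not. Then $V$ is not a semi-simple $G_1$-module. Its socle $V_0$ is a proper submodule, so $V_0^\perp$ contains a simple submodule and $V_0\cap V_0^\perp\neq0$. Let $K$ be the corresponding invariant rational subbundle of $\V$. It is isotropic. It is defined in terms of the lattice of invariant subbundles and of orthogonality, so it is preserved by complex conjugation and by $\iota$.

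The singular locus of $K$ is an invariant subvariety of codimension at least $2$. Let $N$ be its intersection with $SM$, and let $\Omega=SM\setminus N$. On $\Omega$, we have $K=K^s\oplus K^u$, and $\iota$ exchanges the summands. They have the same rank $k\geq1$, and $2k\leq m$. This already settles the case $n=2$. The next lemma settles case (c).

\begin{lem}\label{BU}
Over a fibre $S_xM$, there is no continuous, $\iota$-invariant, non-zero isotropic subbundle of the form $K^s\oplus K^u$ with $K^s\subset E^s$ and $K^u\subset E^u$.
\end{lem}

\begin{proof}
Set $\xi(w)=d\pi(K^u_w)\subset w^\perp$, and let $k$ be its rank. Then $d\pi(K^s_w)=\xi(-w)$. By \eqref{twist}, $\xi(w)$ and $\xi(-w)$ are orthogonal for $q$, so their sum is direct. If $2k=m$, this splits the tangent bundle of an even-dimensional sphere, which is impossible. So $2k<m$.

The spaces $\xi(w)\oplus\xi(-w)\subset w^\perp$ define vector bundles $F\subset E$ on $\R\mathbb P^m$. The bundle $E$ is the orthogonal of the tautological line, so its top Stiefel--Whitney class is non-zero. Hence the top class of $F$, of degree $2k$, is non-zero, and so is its restriction to $\R\mathbb P^{m-1}$. But the equator bounds a disc, so $\xi$ has a nowhere vanishing section $\sigma$ on it. Then $\sigma(w)+\sigma(-w)$ is a nowhere vanishing section of $F$ on $\R\mathbb P^{m-1}$, a contradiction.
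\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive} in the pinched case]
By Lemma \ref{BU}, it is enough to extend $K^u$ continuously to $SM$. We use the stable holonomies of a fibre-bunched cocycle (see \cite{KS}). The flow contracts strong stable manifolds by $O(e^{-at})$ and distorts angles in $E^u$ by $O(e^{(b-a)t})$. Choose isomorphisms $I_{p,p'}:E^u_p\to E^u_{p'}$ for nearby points, of class $\mathcal C^1$ in $(p,p')$, with $I_{p,p}=\mathrm{id}$. Since $b-a<a$, the limit
$$H_{p,p'}=\lim_{t\to+\infty}d\phi_{-t}\circ I_{\phi_tp,\phi_tp'}\circ d\phi_t$$
exists uniformly for $p'$ in the local strong stable manifold of $p$, and it is continuous in $(p,p')$.

The bundle $K^u$ is $\mathcal C^1$ on $\Omega$. If the forward orbit of $p$ is dense, then $p$ and $p'$ lie in $\Omega$. At the times when $\phi_tp$ visits a fixed compact subset of $\Omega$, the angle between $I_{\phi_tp,\phi_tp'}K^u_{\phi_tp}$ and $K^u_{\phi_tp'}$ is $O(e^{-at})$. Hence $K^u_{p'}=H_{p,p'}K^u_p$.

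Near any point $z\in SM$, take the local weak unstable manifold $T$ of a point with dense backward orbit. It lies in $\Omega$. Let $\tau$ be the projection to $T$ along strong stable manifolds. Then $p\mapsto H_{\tau(p),p}K^u_{\tau(p)}$ is continuous near $z$. It agrees with $K^u$ on a dense set, so it is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive} for $n=3$]
Here $K$ is Lagrangian of rank $2$. We construct a leaf which avoids $N$, by a volume estimate of the kind used for flows in \cite{Aiz}.

\emph{Step 1: a flat connection.} The Frobenius tensor of $K$ is a map $\Lambda^2K\to\V/K\simeq K^*$. If it were non-zero, the annihilator of its image would be a real line field in $K$, invariant under the flow and under $\iota$. This is impossible by Lemma \ref{split}. So $\mathcal L=K\oplus\R v$ is integrable on $\Omega$.

By \eqref{twist}, $d\pi$ is injective on every isotropic plane spanned by a stable and an unstable vector, and these planes form a compact set. Thus $\mathcal L$ is a flat Ehresmann connection on $\Omega\to M$, for which unit vectors have lifts of bounded length. The lift of a path of finite length can only cease to exist by converging to a point of $N$.

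\emph{Step 2: a transverse measure.} The $2$-forms whose kernel contains $\mathcal L$ form a saturated subsheaf of rank one of $\Omega^2_S$. It is invertible and stable under the Lie derivative $L_v$. Normalizing its real local generators by a smooth metric, we get a smooth $2$-form $\Theta$ on $SM$, defined up to sign, which vanishes exactly on $N$. It satisfies $L_v\Theta=c\,\Theta$, with $c$ smooth on all of $SM$.

On $\Omega$, we have $d\Theta=\beta\wedge\Theta$, where the restriction of $\beta$ to $\mathcal L$ is well defined. We get $\beta(v)=c$ and, applying $L_v$, that $L_v\beta=dc$ on $\mathcal L$. At a forward recurrent point, this gives
$$\beta(e)=-\int_0^\infty dc(d\phi_t(e))\,dt\qquad(e\in K^s).$$
A similar formula holds on $K^u$, so $\beta$ is bounded on $\mathcal L$. Consequently, parallel transport along a path of length $\ell$ changes the measure $|\Theta|$ on the fibres by a factor between $e^{-C\ell}$ and $e^{C\ell}$.

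\emph{Step 3: almost every lifted plane avoids $N$.} We work on $\tilde M$ and fix a point $o$ such that almost every $w\in S_o\tilde M$ has a dense forward orbit. For $w\notin N$, let $s_w(y)$ be the transport of $w$ along the geodesic segment $[o,y]$. It is defined on an open star-shaped set $D_w$, and it is a horizontal section by flatness. We claim that $\exp_o(\Pi)\subset D_w$ for almost every pair $(w,\Pi)$, where $\Pi$ is a plane of $T_o\tilde M$.

Let $\rho(w,\Pi)>0$ be the radius of the largest open disc of $\Pi$, centred at $0$, that $\exp_o$ sends into $D_w$. Let $E_R$ be the set of pairs with $2/R\leq\rho\leq R$, and let $N_\epsilon$ be the $\epsilon$-neighbourhood of $N$. For $(w,\Pi)\in E_R$, the map $s_w\circ\exp_o$ is Lipschitz on this disc, with a constant depending only on $R$, and it tends to a point of $N$ at some boundary point. So, for small $\epsilon$, it sends into $N_\epsilon$ a subset of the annulus $1/R\leq|z|\leq R$ of area at least $c_R\epsilon^2$.

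We integrate over $\Pi$, and over $w$ with respect to $|\Theta|$. The average of the area measures of these annuli has a bounded density on $T_o\tilde M$. Parallel transport is injective, so Step 2 gives
$$c_R\,\epsilon^2\,\mathrm{meas}(E_R)\leq C_R\int_{d(o,y)\leq R}\Big(\int_{S_y\tilde M\cap N_\epsilon}|\Theta|\Big)dy .$$
The right-hand side is $O(\epsilon^3)$. Indeed, $\Theta=O(\epsilon)$ on $N_\epsilon$, and $N_\epsilon$ has volume $O(\epsilon^2)$ in $SM$ because $N$ is algebraic of codimension at least $2$. Hence every $E_R$ is negligible, which proves the claim.

\emph{Step 4: a closed leaf.} Fix $w$ with a dense forward orbit such that $\exp_o(\Pi)\subset D_w$ for almost every $\Pi$. Then $D_w$ has full measure, and almost every pair of points lies on one of these surfaces. So $s_w$ extends to a locally Lipschitz unit vector field $s$ on $\tilde M$. Its graph is tangent to $v$ above $D_w$, so $\nabla_ss=0$ there. Almost every trajectory of $s$ spends almost all its time in $D_w$, and is therefore a geodesic. By continuity, all trajectories are geodesics.

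If $D_w\neq\tilde M$, then $s(y)\in N$ for some $y$. As $N$ is invariant, the trajectory of $y$ is a complete geodesic disjoint from $D_w$. It does not contain $o$, so it meets $\exp_o(\Pi)$ for a set of planes $\Pi$ of positive measure, a contradiction. The graph of $s$ is thus a closed leaf of $\mathcal L$ disjoint from $N$. This contradicts Lemma \ref{null}.
\end{proof}

\section{Locally symmetric spaces are not algebraic}

The proof of Theorem \ref{C} is a real version of the rank estimate for pluriharmonic maps due to Siu, Sampson and Carlson--Toledo (see \cite{CT}).

\subsection{Pluriharmonic maps}

Let $H$ be a complex linear algebraic group whose identity component is semi-simple, and let $\mathcal X$ be its symmetric space. At $y\in\mathcal X$, the tangent space is identified with $i\mathfrak u_y\subset\mathrm{Lie}(H)$, where $\mathfrak u_y$ is the Lie algebra of the stabilizer.

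\begin{Thm}[{Jost--Zuo \cite{JZ}, Mochizuki \cite[Part 5]{Moc}}]\label{harmonic}
Let $X$ be a smooth connected complex quasi-projective variety and $\rho:\pi_1(X)\to H$ a representation with Zariski-dense image. There is a unique tame pure imaginary pluriharmonic $\rho$-equivariant map $f:\tilde X\to\mathcal X$.
\end{Thm}

The Higgs field of $f$ is $\theta(e)=df(e)-i\,df(ie)$, and pluriharmonicity implies $[\theta(e),\theta(e')]=0$. The words ``tame pure imaginary'' mean that $\theta$ has logarithmic poles at infinity, and that its residues have purely imaginary eigenvalues. This condition is preserved by complex conjugation.

\subsection{Proof of Theorem \ref{C}}

Suppose that $M\subset X(\R)$ is such a component, and fix $x_0\in M$. We may assume that $X$ is irreducible. Then $X(\C)$ is connected and $M$ is Zariski-dense, so the curvature tensor of $g$ is parallel on all of $X(\C)$. The holomorphic Killing fields therefore form a local system of Lie algebras on $X(\C)$. Its fibre at $x_0$ is $\fl_\C$, where $\fl$ is the semi-simple Lie algebra of Killing fields of $\tilde M$.

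Let $\rho:\pi_1(X(\C),x_0)\to\mathrm{Aut}(\fl_\C)$ be its monodromy. On $\pi_1(M)$, it is the adjoint action of the deck group. By Borel's density theorem, the Zariski closure $H$ of its image contains the identity component of $\mathrm{Aut}(\fl_\C)$. Let $f$ be the map given by Theorem \ref{harmonic}.

The conjugation of $\fl_\C$ with respect to $\fl$ induces an isometry $\tau$ of $\mathcal X$, whose fixed set is $\tilde M$. Let $\sigma$ be the lift to $\tilde X$ of the conjugation of $X(\C)$ which fixes the base point. Since $g$ is defined over $\R$, the map $\tau\circ f\circ\sigma$ is again $\rho$-equivariant. By uniqueness, it is equal to $f$. Hence $f$ sends the component of the preimage of $M$ through the base point to $\tilde M$, equivariantly under $\pi_1(M)$. The resulting self-map of $M$ is homotopic to the identity. So it is onto, and it has rank $\dim M$ at some point $x$.

Let $\fl=\fk\oplus T_y\tilde M$ be the Cartan decomposition at $y=f(x)$. For $e\in T_xM$, the vector $df(ie)$ is anti-invariant under $\tau$, so it lies in $i\fk$. Thus
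$$\theta(e)\in df(e)+\fk\subset\fl .$$
The elements $\theta(e)$ are therefore commuting Killing fields of $\tilde M$ which span $T_y\tilde M$. The scalar products of a frame of commuting Killing fields are constant, so $\tilde M$ is flat near $y$. This is a contradiction. \qed

\section{Computation of the Galois groupoid}

\begin{Thm}\label{full}
Let $(X,g,M)$ be any negatively curved algebraic manifold. If $G_1$ is reductive, then $G_k=\Sigma_k$ for every $k$.
\end{Thm}

By Lemma \ref{divisor}, $Z_1/G_1^0\to S$ is finite and \'etale above a neighbourhood of $SM$. Let $Y$ be the component of its real locus which contains the class of $r_0$. It is a finite cover of $SM$, and Proposition \ref{forbidden} applies to it by Theorem \ref{C}.

Every $\fh$-invariant subspace or tensor of $V$ defines an invariant analytic subbundle or tensor of $\V\otimes\C$ on $Y$. In particular, \emph{$\fh$ fixes no non-zero vector of $V$}. If $W\subset V$ is $\fh$-stable, the Frobenius tensor of the associated subbundle, read in the frames of $Z_1$, is a first integral. It is thus a constant $\fh$-equivariant map $\Lambda^2W\to V/W$.

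We distinguish two cases, according to whether the Lie algebra $\fg$ of Lemma \ref{lie} meets $\fm^3$.

\subsection{The case $\fg\cap\fm^3\neq0$}

The leading terms of the elements of $\fg$ form a graded Lie algebra $\bigoplus\fg^j\subset\bigoplus S^jV^*$, with $\fg^1=V^*$ and $\fg^2=\fh$. It is stable under partial derivatives, so $\fg^3\neq0$.

\begin{lem}
There is a non-zero $\fh$-stable symplectic subspace $V_1\subset V$ such that $\fsp(V_1)\subset\fh$.
\end{lem}

\begin{proof}
The semi-simple $\fh$-module $V$ is an orthogonal sum of symplectic submodules $V_i$. Each of them is either simple or the sum of two isotropic submodules. Let $T\in\fg^3$ be non-zero, seen as a symmetric trilinear form. For every $e$, the form $T(e,\cdot,\cdot)$ lies in $\fh$. So $T$ vanishes when two of its arguments lie in different summands, or in the same isotropic submodule. Hence $T$ is non-zero on some simple summand $V_1$, and $\fh\cap\fsp(V_1)\neq0$.

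The image of $\fh$ in $\fsp(V_1)$ is irreducible and has a non-zero first prolongation. By the classification of Cartan and Kobayashi--Nagano \cite{KN}, a complex irreducible linear Lie algebra with a non-zero first prolongation either contains the scalars, or is $\mathfrak{sl}$ or $\fsp$. This image is therefore $\fsp(V_1)$. As $\fh\cap\fsp(V_1)$ is a non-zero ideal in it, the lemma follows.
\end{proof}

The algebras $\fsp(V_1)$ and $\fsp(\overline{V_1})$ are simple ideals of $\fh$, so $V_1$ and $\overline{V_1}$ are equal or orthogonal. Let $W$ be $V_1$ or $V_1+\overline{V_1}$, and write $\fh=\fh'\oplus\fh''$, where $\fh'$ is the sum of the corresponding ideals. Then $\fh'$ acts trivially on $W^\perp$ and has no fixed vector in $W$, while $\fh''$ acts trivially on $W$. An equivariant map $\Lambda^2W^\perp\to W$ is thus zero. The image of an equivariant map $\Lambda^2W\to W^\perp$ is fixed by $\fh$, so it is zero as well. Hence $W$ and $W^\perp$ define integrable subbundles.

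By Proposition \ref{forbidden}(ii), $V_1+\overline{V_1}=V$. Suppose that $V_1\neq V$. Then $\omega=\omega_1+\overline{\omega_1}$, according to the decomposition into two orthogonal involutive complex distributions. The forms $d\omega_1$ and $d\overline{\omega_1}$ have no bidegree in common, so both vanish. The endomorphism equal to $i$ on $V_1$ and to $-i$ on $\overline{V_1}$ then contradicts Proposition \ref{forbidden}(iii).

So $\fh=\fsp(V)$. The modules $S^jV^*$ are simple, so $\fg^3=S^3V^*$. As $\{S^3V^*,S^jV^*\}\neq0$ for $j\geq1$, we get $\fg^j=S^jV^*$ for all $j$ by induction. Hence $G_k=\Sigma_k$.

\subsection{The case $\fg\cap\fm^3=0$}

We show that this case does not occur. The kernel of $G_k\to G_1$ is finite and unipotent, hence trivial. So all the groups $G_k$ are reductive and, by Lemma \ref{divisor}, $Z_k\to Z_1$ is an isomorphism above a neighbourhood of $SM$. There, the fields $h_P$ define a simply transitive infinitesimal action of $\fg$ on $Z_1$. It extends the action of $\fh$, and $1$ generates the flow.

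Set $\fs=\fg_\R/\R$. The local spaces of orbits in $Y$ are thus modelled on a homogeneous space of $\fs$, with isotropy $\fh_\R$ and tangent space $V_\R=\fs/\fh_\R$. Every subalgebra between $\fh_\R$ and $\fs$ defines an integrable invariant subbundle on $Y$. The symplectic form defines a $2$-cocycle $c$ on $\fs$, with kernel $\fh_\R$.

\begin{lem}
The Lie algebra $\fs$ is semi-simple.
\end{lem}

\begin{proof}
Otherwise, let $\fa$ be a minimal non-zero abelian ideal. As $\fh$ acts faithfully on $V$, the space $W=(\fa+\fh_\R)/\fh_\R$ is non-zero. By the cocycle identity, $\{x\in\fs\mid c(x,\fa)=0\}$ is a subalgebra, and its intersection with $\fa$ is an ideal of $\fs$. So $W$ and $W^\perp$ are integrable, and $W$ is isotropic or symplectic by minimality. By Proposition \ref{forbidden}(i) and (ii), $\fa\simeq W=V_\R$. Then $\fs=\fh_\R\ltimes\fa$ and the model is affine, which contradicts Proposition \ref{forbidden}(iv).
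\end{proof}

Let $\kappa$ be the Killing form. By Whitehead's lemma, $c=\kappa(\zeta,[\cdot,\cdot])$ for some $\zeta\in\fs$, whose centralizer is $\fh_\R$. The element $\zeta$ is central in the Lie algebra of the reductive group $G_1^0$, which acts algebraically on $\fs\otimes\C$. So it is semi-simple. Let $\zeta_h$ be its hyperbolic part.

Suppose that $\zeta_h\neq0$. Let $\mathfrak n$ and $\mathfrak q$ be the sums of the positive and of the non-negative eigenspaces of $\mathrm{ad}\,\zeta_h$. Then $(\mathfrak n+\fh_\R)/\fh_\R$ is non-zero and isotropic, with orthogonal $\mathfrak q/\fh_\R$. Both come from subalgebras, and this contradicts Proposition \ref{forbidden}(i).

So $\zeta$ is elliptic. On $V_\R\simeq[\zeta,\fs]$, the operator $\mathsf J=\mathrm{ad}\,\zeta\,(-(\mathrm{ad}\,\zeta)^2)^{-1/2}$ is an $\fh$-invariant complex structure which preserves $\omega$. On $Y$, it preserves $E^s$ and $E^u$, so $m=2l$ is even. The form $\kappa$ defines an invariant non-degenerate quadratic form on $\V$. It vanishes on $E^s$ and on $E^u$, so it has signature $(m,m)$. If $\fk$ is a maximal compact subalgebra containing $\zeta$, we get $\dim[\zeta,\fk]=m$.

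The adjoint orbit $O$ of $\zeta$ retracts by deformation onto its orbit under the maximal compact subgroup, which is a compact connected symplectic submanifold of dimension $m$. So $H^m(O,\R)$ is spanned by the $l$-th power of the symplectic class. As $\G$ is simply connected, $\fs$ acts on it, and the moment map $\G\to O$ is a local diffeomorphism which preserves $\omega$ and $\mathsf J$. The form $\omega$ vanishes on a fibre $S_x\tilde M\subset\G$. Hence the Chern class $c_l(\V,\mathsf J)$ vanishes on this sphere.

On the other hand, $\omega$ and a Hermitian metric on $E^u$ identify $E^s$ with $E^u$ as complex bundles. On the sphere, we thus have $c_l(\V)=2c_l(E^u)=\pm2\chi(\mathbb S^m)\neq0$. This contradiction completes the proof of Theorem \ref{full}. \qed

\subsection{Proof of Theorem \ref{B}}

We endow $\A^1\times P_k$ with the sum of $\partial/\partial t$ and of the lift of $v$. After composition with a chart at $p$, the curve of Theorem \ref{B} is one of its orbits. The theorem thus follows from the next statement.

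\begin{Prop}\label{nosub}
If $(\ast)$ holds, no proper closed invariant subvariety of $\A^1\times P_k$ dominates $S$.
\end{Prop}

\begin{proof}
This variety is a principal bundle under $\mathbb G_a\times\Sigma_k$. By Theorems \ref{reductive} and \ref{full}, its Galois group maps onto $\Sigma_k$. As $\Sigma_k$ is perfect, the Galois group is $\Sigma_k$ or $\mathbb G_a\times\Sigma_k$. In the first case, Lemma \ref{torsor} gives a rational function $f$ on $S$, regular at $p_0$, with $f(\phi_tp_0)=f(p_0)+t$. This contradicts the recurrence of $p_0$. So the Galois group is the whole group, and we conclude by Lemma \ref{torsor}.
\end{proof}

\section{Proof of the Main Theorem}

We assume $(\ast)$. A transcendence basis of $\C(X)$ defines commuting derivations $\partial_1,\dots,\partial_n$, and we consider solutions of \eqref{eik} in arbitrary differential field extensions of $\C(X)$.

\subsection{Generic solutions of the eikonal equation}

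For $k\geq1$, let $\mathcal J_k$ be the variety of $k$-jets of functions on $X$ which satisfy \eqref{eik} and its derivatives of order less than $k$. It is an iterated affine bundle over $\mathcal J_1=\A^1\times S$, and its fibres over $X$ are irreducible of dimension $\binom{n-1+k}{k}$. By the Cauchy--Kovalevskaya theorem, each of its points is the jet of a holomorphic solution. We call a solution \emph{generic} if its $k$-jet is a generic point of $\mathcal J_k$ for every $k$.

\begin{Prop}\label{generic}
If $\nabla u$ has transcendence degree $n-1$ over $\C(X)$, then the solution $u$ is generic.
\end{Prop}

\begin{proof}
The graphs of the gradients of local solutions are the $n$-dimensional submanifolds of $S$ which are tangent to $v$, isotropic for $\omega$ and transverse to the fibres of $\pi$. They correspond to Lagrangian submanifolds of the local spaces of orbits. Fix a Lagrangian subspace $\ell\subset V$. By Darboux's theorem, each of these graphs has the form $r(\C\times\ell)$ for some chart $r$.

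To a pair $(t,r)$, we associate the jet of the solution which has this graph and takes the value $t$. This defines a surjective morphism from an open subset of $\A^1\times P_k$ to $\mathcal J_k$. It sends the vector field of Proposition \ref{nosub} to the characteristic vector field of $\mathcal J_k$, which moves the jet of a solution along its gradient line.

For any solution $u$, the derivation $\nabla u$ acts on the coordinates of $j^ku$ as this characteristic field does. Indeed, this is a polynomial identity on $\mathcal J_{k+1}$ which holds for holomorphic solutions. The locus of $j^ku$ in $\mathcal J_k$ is therefore invariant. It dominates $S$ by hypothesis, so it is $\mathcal J_k$ by Proposition \ref{nosub}.
\end{proof}

The next proposition uses nothing about the metric. It should be compared with the minimality theorem of \cite{Kow} for the Burgers equation.

\begin{Prop}\label{indep}
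Let $u_1,\dots,u_r$ be generic solutions with $\nabla u_i\neq\pm\nabla u_j$ for $i\neq j$. Then the differential fields $\C(X)\langle u_i\rangle$ are algebraically independent over $\C(X)$.
\end{Prop}

\begin{proof}
Let $E=\C(X)\langle u_1,\dots,u_r\rangle$, and let $\delta:E\to\Omega_{E/\C(X)}$ be the universal derivation. The target is a left module over the ring of differential operators $D=E[\partial_1,\dots,\partial_n]$, and $\delta$ commutes with the $\partial_j$. We must show that the sum of the submodules $M_i=D\,\delta u_i$ is direct.

Let $\xi_i\in D$ be the vector field $\nabla u_i$. Applying $\delta$ to \eqref{eik} gives $\xi_i\,\delta u_i=0$. The operators of order at most $k$ span a subspace of dimension $\binom{n-1+k}{k}$ in $D/D\xi_i$. They do so in $M_i$ too, since $u_i$ is generic. So $M_i\simeq D/D\xi_i$.

The graded module of $M_i$ is thus the coordinate ring of the hyperplane $H_i$ defined by the symbol of $\xi_i$. This ring is a domain, so every non-zero submodule of $M_i$ has characteristic variety $H_i$. The characteristic variety of any submodule of $\sum_{j\neq i}M_j$ lies in $\bigcup_{j\neq i}H_j$. The unit vectors $\xi_i$ are pairwise non-proportional, so the hyperplanes are distinct. Hence $M_i\cap\sum_{j\neq i}M_j=0$.
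\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{generic} and \ref{indep}, it is enough to show that the graph of each $\nabla u_i$ is Zariski-dense in $S$. Its closure $W$ is irreducible and invariant, it dominates $X$ and it meets $SM$. If $n=2$, Lemma \ref{divisor} shows that $W$ is not a hypersurface, so $W=S$.

If $n\geq3$, we may replace $u_i$ by $-u_i$ and assume that its Hessian is non-negative at some point. Since $U^s<0$, the graph is transverse to $E^s$ there. It therefore meets the stable manifolds of all the points of a non-empty open set. So it contains a point with a dense forward orbit, and $W=S$.
\end{proof}

\begin{cor}\label{twopoint}
Every algebraic partial differential equation satisfied by $d(x,y)$ near a pair of distinct close points of $M$ is satisfied by all the holomorphic functions $u(x,y)$ which solve \eqref{eik} in each variable.
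\end{cor}

\begin{proof}
Let $\psi$ be a local map of $S$ preserving $\alpha$, defined near $p$, and let $t\in\C$. On the submanifold $\{(\iota p',\phi_s\psi p')\}$ of $S\times S$, with $p'$ near $p$ and $s$ near $0$, the sum of the two Liouville forms is $ds$. When this submanifold is transverse to the fibres, the function $t+s$ defines a solution $u_{t,\psi}$ of the two eikonal equations. Its $k$-jet is a rational function of $(t,j^k_p\psi)$.

For $\psi=\phi_t$ and $t>0$ small, this solution is the distance. By analytic continuation in $t$ and Theorem \ref{B}, an equation satisfied by the distance is satisfied by every $u_{t,\psi}$. An arbitrary solution corresponds to a Lagrangian submanifold in the product of two local spaces of orbits. Such a germ is a limit of graphs of symplectomorphisms, so the solution is a limit of solutions $u_{t,\psi}$.
\end{proof}

\begin{cor}\label{sm}
In a differentially closed field with $n$ commuting derivations containing $\C(X)$, let $\mathcal E$ be the set of gradients of solutions of \eqref{eik}. Its generic type is minimal and trivial. If $n=2$, the set $\mathcal E$ is strongly minimal: all but finitely many of its elements are generic.
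\end{cor}

\begin{proof}
By Propositions \ref{generic} and \ref{indep}, generic elements of $\mathcal E$ which are distinct up to sign are independent over $\C(X)$. This gives triviality. It also shows that a Morley sequence in a non-algebraic stationary extension of the generic type is independent over $\C(X)$. Such an extension does not fork, so the type is minimal.

Let $n=2$. By Proposition \ref{generic}, a non-generic element of $\mathcal E$ is algebraic over $\C(X)$, and its locus is an invariant hypersurface of $S$. Each hypersurface accounts for finitely many elements. Since $v$ has no non-constant rational first integral, it has finitely many invariant hypersurfaces, by the theorem of Jouanolou and Hrushovski (see \cite{FM}).
\end{proof}

\begin{thebibliography}{BCG}

\bibitem[Aiz]{Aiz} M. Aizenman, \emph{A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$}, Duke Math. J. 45 (1978).

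\bibitem[BCG]{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem[BFL]{BFL} Y. Benoist, P. Foulon and F. Labourie, \emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. 5 (1992).

\bibitem[BG]{BG} M. Brin and M. Gromov, \emph{On the ergodicity of frame flows}, Invent. Math. 60 (1980).

\bibitem[Bro]{Bro} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961).

\bibitem[Cas]{Cas} G. Casale, \emph{Le groupo\"ide de Galois de $P_1$ et son irr\'eductibilit\'e}, Comment. Math. Helv. 83 (2008).

\bibitem[CT]{CT} J. Carlson and D. Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES 69 (1989).

\bibitem[FFL]{FFL} S. Filip, D. Fisher and B. Lowe, \emph{Finiteness of totally geodesic hypersurfaces}, arXiv:2408.03430.

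\bibitem[FM]{FM} J. Freitag and R. Moosa, \emph{Finiteness theorems on hypersurfaces in partial differential-algebraic geometry}, Adv. Math. 314 (2017).

\bibitem[Fou]{Fou} P. Foulon, \emph{Feuilletages des sph\`eres et dynamiques Nord-Sud}, C. R. Acad. Sci. Paris 318 (1994).

\bibitem[Ghy]{Ghy} \'E. Ghys, \emph{Flots d'Anosov dont les feuilletages stables sont diff\'erentiables}, Ann. Sci. \'Ec. Norm. Sup. 20 (1987).

\bibitem[HP]{HP} M. Hirsch and C. Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. 10 (1975).

\bibitem[Ja1]{J1} R. Jaoui, \emph{Corps diff\'erentiels et flots g\'eod\'esiques I: Orthogonalit\'e aux constantes pour les \'equations diff\'erentielles autonomes}, arXiv:1612.06222.

\bibitem[Ja2]{J2} R. Jaoui, \emph{Differential fields and geodesic flows II: Geodesic flows of pseudo-Riemannian algebraic varieties}, arXiv:1703.02890.

\bibitem[Ja3]{J3} R. Jaoui, \emph{Rational factors, invariant foliations and algebraic disintegration of compact mixing Anosov flows of dimension $3$}, Confluentes Math. 12 (2020).

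\bibitem[JZ]{JZ} J. Jost and K. Zuo, \emph{Harmonic maps of infinite energy and rigidity results for representations of fundamental groups of quasiprojective varieties}, J. Differential Geom. 47 (1997).

\bibitem[KN]{KN} S. Kobayashi and T. Nagano, \emph{On filtered Lie algebras and geometric structures II, III}, J. Math. Mech. 14 (1965).

\bibitem[Kow]{Kow} P. Kowalski, \emph{A minimal type of Morley rank $\omega$ in a partial differential field}, arXiv:2609.18730.

\bibitem[KS]{KS} B. Kalinin and V. Sadovskaya, \emph{Cocycles with one exponent over partially hyperbolic systems}, Geom. Dedicata 167 (2013).

\bibitem[Liv]{Liv} A. N. Liv\v sic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. 6 (1972).

\bibitem[Mal]{Mal} B. Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage}, Monogr. Enseign. Math. 38 (2001).

\bibitem[Moc]{Moc} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc. 185 (2007), nos. 869--870. See also arXiv:math/0402122.

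\bibitem[MRS]{MRS} J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ec. Norm. Sup. 40 (2007).

\bibitem[Ota]{Ota} J.-P. Otal, \emph{Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana 8 (1992).

\bibitem[Pat]{Pat} G. Paternain, \emph{Geodesic flows}, Progress in Mathematics 180, Birkh\"auser, 1999.

\bibitem[Sad]{Sad} V. Sadovskaya, \emph{On uniformly quasiconformal Anosov systems}, Math. Res. Lett. 12 (2005).

\bibitem[Yue]{Yue} C. Yue, \emph{Quasiconformality in the geodesic flow of negatively curved manifolds}, Geom. Funct. Anal. 6 (1996).

\bibitem[Zeg]{Zeg} A. Zeghib, \emph{Subsystems of Anosov systems}, Amer. J. Math. 117 (1995).

\end{thebibliography}

\end{document}
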